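# Maximally symmetric graphs in the 3-sphere via quaternions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang, Zhang and Zimmermann determined the largest order $m_g$ of an orientation-preserving finite group action on $(S^3,\Gamma)$, where $\Gamma$ is a graph of genus $g>1$, and classified the extremal graphs. We reprove both results without the list of spherical 3-orbifolds and without a computer.

**Keywords** spatial graph, finite subgroup of $SO(4)$, Hopf fibration

## 1 Introduction

Let $\Gamma\subset S^3$ be a finite connected graph whose genus $g$, the rank of $\pi_1(\Gamma)$, exceeds one. Let $G$ be a finite group of orientation-preserving diffeomorphisms of $(S^3,\Gamma)$. As in [W3], geometrization allows us to take $G\subset SO(4)$. Write $m_g$ for the largest possible $|G|$, and $OE_g$ for the analogous maximum for closed surfaces of genus $g$ whose orientation is also preserved. Call $\Gamma$ *unknotted* if its exterior is a handlebody.

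We give new proofs of the two main theorems of [W3].

**Theorem 1.1.** *We have $m_g=OE_g$, with the following values. An unknotted graph attains $m_g$ if and only if $g\ne21,481$.*

| $m_g$ | $g$ |
|---|---|
| $12(g-1)$ | 2, 3, 4, 5, 6, 9, 11, 17, 25, 97, 121, 241, 601 |
| $8(g-1)$ | 7, 49, 73 |
| $20(g-1)/3$ | 16, 19, 361 |
| $6(g-1)$ | 21, 481 |
| $24(g-1)/5$ | 41 |
| $30(g-1)/7$ | 29, 841, 1681 |
| $4(\sqrt g+1)^2$ | all other squares |
| $4(g+1)$ | all other $g$ |

Subdivide every edge that $G$ reverses. Call $\Gamma$ *minimal* if it has no vertex of degree one, and each vertex of degree two has a larger stabilizer than its edges. Every invariant graph can be made minimal without changing $g$.

If $\Gamma$ is minimal and $|G|=m_g$, we speak of an *MS pair* $(G,\Gamma)$, an *MS graph* and an *MS action*. Abstract graphs and their actions are compared by graph isomorphisms. Spatial graphs and their actions are compared by diffeomorphisms of $S^3$, of either orientation.

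**Theorem 1.2.**

1. *There are four abstract MS graphs for $g=11,241$, two for $g=3,5,7,17,19,29,41,97,601,841,1681$, and one otherwise.*
2. *An abstract MS graph has infinitely many spatial MS graphs if $g=21,481$. It has two if $g=9,121,361$, or if it is the dodecahedral graph of genus 11 or the graph $K_{2,30}$ of genus 29. Otherwise it has one.*
3. *The MS action is unique on every spatial MS graph, and on every abstract MS graph except $K_{2,30}$, which has two.*

The statement of (2) in the arXiv version of [W3] omits $K_{2,30}$, although the proof there exhibits its two embeddings. In (3), spatial uniqueness means conjugacy by a diffeomorphism of $S^3$, as defined in [W3]. For $g\ne21,481$ our diffeomorphism also preserves $\Gamma$; we do not claim this in those two genera.

The proof in [W3] rests on [W2], which searches Dunbar's list [Du] for suitable 2-suborbifolds with the help of coset enumeration. The resulting graphs are then compared by computer.

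We keep the reduction to a single edge from those papers, and reprove it. We then look at the two projections of $G$ to $SO(3)$, following Goursat (see [CS]). If one projection is dihedral, the edge lies over a mirror in $S^2$. Otherwise there are only ten groups, and nine of them come from Coxeter tetrahedra.

The examples themselves are known. Hopf lifts of polyhedra appear in [W3, Appendix B] and [BWW], and the regular tessellations in [KPS] and [W1]. What is new is the proof that there are no others, and the comparison of the graphs by hand.

Section 2 contains the reduction. Section 3 lists the edges and proves Theorem 1.1. Section 4 proves Theorem 1.2.

## 2 Finite groups of $SO(4)$ and singular edges

The finite subgroups of $SO(3)$ are $Z_n$, $D_n$ and the *polyhedral* groups $T,O,I$. Their orbits of poles have orders $(n,n)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ respectively. A star denotes the preimage in the unit quaternions, and $\phi=(1+\sqrt5)/2$.

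Identify $S^3$ with the unit quaternions and write $[l,r]$ for $x\mapsto lxr^{-1}$. Conjugation by $l$ and by $r$ defines homomorphisms $\lambda,\rho:SO(4)\to SO(3)$, whose kernels meet in $\{\pm1\}$. Put $L=\lambda(G)$ and $R=\rho(G)$, and let $PG$ be the image of $G$ in $L\times R$. The isometry $x\mapsto x^{-1}$ exchanges $L$ and $R$. We use three facts.

* **(Q1)** $[l,r]$ fixes $x$ if and only if $l=xrx^{-1}$. So point stabilizers embed in both $L$ and $R$.
* **(Q2)** By Goursat's lemma, $PG$ consists of the pairs with equal images in some common quotient $Q$ of $L$ and $R$. So $|PG|=|L||R|/|Q|$.
* **(Q3)** If $R$ is polyhedral and $|Q|<|R|$, then $-1\in G$. Indeed, the kernel of $R\to Q$ contains a half-turn, so $G$ contains some $[1,r]$ with $r^2=-1$.

We quote two topological results about finite group actions.

* **(T1)** If a boundary component of a compact orientable 3-manifold is compressible, it has a compressing disc whose translates are equal or disjoint [MY].
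* **(T2)** An invariant handlebody is an equivariant regular neighbourhood of an invariant graph [MMZ].

Suppose $G$ preserves a surface $\Sigma$ of genus $g>1$ and its orientation, and $|G|>4(g-1)$. The Riemann–Hurwitz formula shows that $\Sigma/G$ is a sphere with at most four cone points. If there are four, their orders satisfy
$$\frac{2(g-1)}{|G|}=2-\sum_{i=1}^4\frac1{n_i},\tag{2.1}$$
so they are $(2,2,2,n)$ with $n\ge3$, $(2,2,3,3)$, $(2,2,3,4)$ or $(2,2,3,5)$.

Such actions exist in every genus. The graph formed by $g+1$ equally spaced meridians of a great 2-sphere gives $m_g\ge4(g+1)$.

**Lemma 2.1** (cf. [W2, Proposition 2.5]). $m_g=OE_g$.

*Proof.* Taking boundaries of regular neighbourhoods gives $OE_g\ge m_g$. For the converse, by (T2) it suffices to show that $\Sigma$ bounds a handlebody when $|G|>4(g-1)$.

A surface of positive genus in $S^3$ is compressible. So (T1) gives an orbit of disjoint compressing discs on one side $M$. After doubling the discs if necessary, their boundaries project to a simple closed curve in $\Sigma/G$ with at least two cone points on each side.

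Compressing therefore gives surfaces whose quotients are spheres with at most three cone points. By the same argument these surfaces are incompressible, so they are spheres. Each piece of $M$ cut along the discs has connected complement, and is thus a ball. ∎

A *node* is a point with noncyclic stabilizer. A *singular edge* is an arc of a rotation axis between consecutive nodes $a,b$. We always write $A,B$ for the stabilizers of $a,b$, and $C$ for that of the interior points.

If $A$ and $B$ have pole orders $(|C|,n_1,n_2)$ and $(|C|,n_3,n_4)$, the edge has *type* $(n_1,n_2,n_3,n_4)$, up to order. It is *admissible* if $G=\langle A,B\rangle$ and its type is $(2,2,2,n)$ with $n\ge3$, $(2,2,3,4)$ or $(2,2,3,5)$. In that case $|A|\neq|B|$, and the orbit of the edge is a connected minimal graph. Its degrees are $[A:C]$ and $[B:C]$, and its genus is given by (2.1). Abstractly it has vertices $G/A\sqcup G/B$ and edges $G/C$.

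**Lemma 2.2** (cf. [W3, Lemma 3.2]). *In an MS pair, $\Gamma$ is the orbit of one edge $e$. Either $e$ is an admissible singular edge, or $e$ has trivial stabilizer, its ends have stabilizers $Z_2$ and $Z_3$, and $|G|=6(g-1)$.*

*Proof.* Let $\Sigma$ bound an invariant regular neighbourhood of $\Gamma$. Since $\Sigma/G$ is a sphere, $\Gamma/G$ is a tree. The cone points correspond to the orbits of poles at vertices that are not directions of edges.

By minimality, a leaf of $\Gamma/G$ contributes at least two cone points, and a vertex of degree two at least one. So $\Gamma/G$ is a single edge, and each end contributes exactly two. Connectedness gives $G=\langle A,B\rangle$.

If $C=1$, then $A$ and $B$ are cyclic and the cone orders are $(2,2,3,3)$. Otherwise $e$ is a singular edge, and we must exclude type $(2,2,3,3)$. There are two cases.

* Suppose $A$ and $B$ both have poles $(|C|,2,3)$. Two such groups with a common pole of order $|C|$ differ by a rotation about that pole. So some half-turn reversing $e$ exchanges $A$ and $B$.
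* Suppose $\{A,B\}=\{D_2,T\}$. Then the quarter-turn about $e$ normalizes both.

In either case an isometry outside $G$ normalizes $G$ and preserves $\Gamma$. This contradicts $|G|=m_g$. ∎

Let $W=W(p,q,r)$ be a finite reflection group whose chamber is a tetrahedron $v_0v_1v_2v_3$. The dihedral angles are $\pi/p,\pi/q,\pi/r$ along $v_2v_3,v_0v_3,v_0v_1$, and $\pi/2$ along the other edges. Let $W^+$ be its rotation subgroup. We use the standard facts about these groups and the regular polytopes from [Co].

**Lemma 2.3.** *The singular edges of $W^+$ are the translates of the six edges of the chamber. The orbit of each is connected and unknotted. Their types are*
$$v_0v_1,\ v_2v_3:\ (2,2,2,q);\qquad v_0v_3,\ v_1v_2:\ (2,2,p,r);\qquad v_0v_2,\ v_1v_3:\ (2,p,q,r).$$

*Proof.* The stabilizer in $W$ of a point of the chamber is generated by the reflections in the walls containing it. This gives the singular edges and their types. It also shows that the stabilizers of any two vertices generate $W$, which gives connectedness. Finally, the chamber is the join of two opposite edges, so the orbits of these edges are the spines of a Heegaard splitting. ∎

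## 3 Edges that give maximum symmetry

### 3.1 One projection is dihedral

**Proposition 3.1.** *Up to isometry, the admissible edges with $L$ or $R$ dihedral give exactly the following graphs.*

(a) *$K_{2,n}$, with $(|G|,g)=(4n,n-1)$, and the subdivided $K_{n,n}$, with $(4n^2,(n-1)^2)$, for $n\ge3$; also $K_{3,4}$ and $K_{3,5}$, with $(24,6)$ and $(30,8)$.*

(b) *The **short lift** of each polyhedron in Table 1. It has degrees $(p,q)$.*

(c) *The **long lifts** of the tetrahedron, dodecahedron and icosahedron. Each is equivariantly isomorphic to the corresponding short lift.*

*The graphs in (a) and (b) are unknotted.*

**Table 1**

| polyhedron | $(p,q,m)$ | faces $F$ | order of $G$ | $g$ |
|---|---|---|---|---|
| tetrahedron | (2,3,3) | 4 | 96 | 9 |
| cube | (2,3,4) | 6 | 288 | 25 |
| octahedron | (2,4,3) | 8 | 384 | 49 |
| dodecahedron | (2,3,5) | 12 | 1440 | 121 |
| icosahedron | (2,5,3) | 20 | 2400 | 361 |
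| rhombic dodecahedron | (3,4,2) | 12 | 576 | 121 |
| rhombic triacontahedron | (3,5,2) | 30 | 3600 | 841 |

*Proof.* Assume $L$ is dihedral. By (Q1) and admissibility, $C=Z_2$, $A=D_p$ and $B=D_q$, where $(p,q)$ is $(2,n)$, $(3,4)$ or $(3,5)$. Arrange that $b=1$ and
$$B=\langle s,c\rangle,\quad s=[e^{\mathbf i\pi/q},e^{\mathbf i\pi/q}],\quad c=[\mathbf k,\mathbf k],\quad e=\{e^{\mathbf k\theta/2}:0\le\theta\le t\}.$$

The principal axis of $L$ is $\mathbf i$. So $G$ preserves the Hopf fibration $h(x)=x^{-1}\mathbf ix$, and $A=\langle u,c\rangle$, where $u$ is a rotation of order $p$ about the fibre through $a$. Thus $(p,q,t)$ determines $G$ and $e$.

The edge $e$ is horizontal, that is, orthogonal to the fibres. Its image $h(e)$ is an arc of length $t$ joining the axes of $\rho(s)$ and $\rho(u)$.

*The case where $R$ is dihedral.* Then $\rho(u)$ preserves the axis $\mathbf i$. So $t$ is a multiple of $180^\circ$, or of $90^\circ$ if $p=2$. The point $-1$ has stabilizer $B$. Hence it does not lie on $e$, nor in the interior of $e\cup ue$ when $p=2$. This leaves two possibilities.

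* If $t=180^\circ$, then $s$ and $u$ rotate about two orthogonal great circles. We get $K_{p,q}$, with $|G|=2pq$.
* If $t=90^\circ$ and $p=2$, then $u$ exchanges these circles. We get the subdivided $K_{q,q}$, with $|G|=4q^2$.

These are orbits of chamber edges of $W(p,2,q)$ and $W(q,2,q)$, so they are unknotted.

*The case where $R$ is polyhedral.* Write $\bar\gamma=\pm\rho(\gamma)$ for the isometry of $S^2$ induced by $\gamma\in G$. Since $\bar c$ is the reflection in the great circle containing $h(e)$, these isometries form an irreducible reflection group $W$, with $W^+=\langle\bar s,\bar u\rangle$. The kernel $Z$ of $G\to W$ consists of translations along the fibres. It acts freely, so point stabilizers embed in $W$.

The mirrors of $W$ cut $S^2$ into triangles with three kinds of corner. The corner $h(b)$ has order $q$, and $h(a)$ has order $p$. The only alternative is that $p=2$ and $h(a)$ has order 4. But then either $q=3$ and $\bar s,\bar u$ generate only $T$, or $q=4$ and a conjugate of $s$ fixes $a$.

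Let $m$ be the order of the third corner. The fibres over corners of the first two kinds are rotation axes, so the interior of $e$ avoids them. Hence $h(e)$ is either one side of a triangle (*short*), or two sides meeting in a straight angle at a corner of the third kind (*long*). In the long case the two ends are of different kinds, so $m$ is odd.

*Short edges.* The orbit of the side is the 1-skeleton $P$ of the polyhedron in Table 1, which has $F=|W^+|/m$ congruent faces. Horizontal transport around a region turns the fibre through half its area (see [BWW, §2]). For a face this angle is $2\pi/F$.

So the horizontal lift of $P$ through $1$ is an embedded $F$-fold cover of $P$. The group $\langle A,B\rangle$ acts transitively on its edges, with stabilizer $C$. This proves existence, and gives $|G|=F|W|$ and $g=(F-1)^2$.

To see that the lift is unknotted, thicken $P$ to a ribbon in $S^2$, and the lift to a surface $S$ covering the ribbon. Over the ribbon, the exterior of $S$ is $S\times[0,1]$, a handlebody. Over each face we attach a solid torus along an annulus. The core of this annulus runs $F$ times around the face and hence once along the fibre. It is therefore a longitude, and the attachment does not change the manifold.

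*Long edges.* Here $p=2$, and $h(e)$ is an altitude of an $m$-gonal face of $P$. For the octahedron $t=90^\circ$, so $R$ is dihedral. In the other three cases $\bar s$ and $\bar u$ generate $W^+$. This is clear for the tetrahedron. For the dodecahedron and icosahedron, $\tan t=\phi^2$ and $\phi$ respectively, and these angles do not occur in $T$ or $D_q$.

For $q=3$ the product $\bar s\bar u$ must then have order $m$. For the long icosahedral edge, replace $s$ by $s^2$. The quaternion of $\bar s\bar u$ then has real part $\pm\sin72^\circ\cos t=\pm\frac12$, so the product again has order $m$.

We can now treat the short and long edges of these three polyhedra together. Since $W^+$ is the $(2,q,m)$ triangle group, $Z$ is generated by $z=(su)^m$, which commutes with $s$ and $u$. This element is left multiplication by $\pm\mathbf i\,e^{\mathbf i\pi jm/q}$, with $j=1$ or $2$. Its order is 4 if $m=q$, and $4q$ otherwise. In all three cases this order is $F$. Hence
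$$\langle s,u\rangle=\langle s,u\mid s^q=u^2=1,\ z=(su)^m\text{ central},\ z^F=1\rangle,$$
and $G$ is its extension by the involution $c$, which inverts $s$ and $u$. So the two edges give the same $(G,A,B,C)$ up to isomorphism.

It remains to check that the long edge has no node over the third corner. Such a node would give a rotation of order $m$ about that fibre. If $m\ne q$, then $L$ has no element of order $m$. If $m=q=3$, the antipodal corner is a vertex of $P$, so we would get $Z_3\times Z_3$ inside a group of order 96. ∎

### 3.2 Both projections are polyhedral

For $W=W(3,3,3)$ or $W(3,4,3)$, the chamber has a half-turn $\tau$ exchanging $v_0$ with $v_3$ and $v_1$ with $v_2$. Put $W^\tau=\langle W^+,\tau\rangle$.

**Proposition 3.2.** *Up to isometry, the remaining admissible edges give the graphs of Table 2. In each row, every genus listed is represented by an unknotted graph.*

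**Table 2**

| $G$ | order | genus: degrees of each graph |
|---|---|---|
| $W(3,3,2)^+$ | 24 | **3**: (2,3), (2,4) |
| $W(4,3,2)^+$ | 48 | **5**: (2,3), (2,6); **7**: (2,4), (2,8); **11**: (3,4), (2,12) |
| $W(5,3,2)^+$ | 120 | **11**: (2,3), (2,12); **19**: (2,5), (2,20); **29**: (3,5), (2,30) |
| $W(3,3,3)^+$ | 60 | **6**: (2,4) |
| $W(4,3,3)^+$ | 192 | **17**: (2,4), (2,6); **41**: (3,4), (4,8) |
| $W(3,4,3)^+$ | 576 | **73**: (2,8) |
| $W(5,3,3)^+$ | 7200 | **601**: (2,4), (2,12); **1681**: (3,5), (4,20) |
| $W(3,3,3)^\tau$ | 120 | **11**: (2,4), (2,3), (2,3) |
| $W(3,4,3)^\tau$ | 1152 | **97**: (2,6), (2,3) |
| $[O^*,I^*]$ | 2880 | **241**: (2,4), (2,4), (2,3), (2,3) |

*Proof. The groups.* The noncyclic subgroups of $T$ give no admissible type, so $L,R\in\{O,I\}$. Also $G$ fixes no point, since otherwise its only nodes would be two antipodal points with equal stabilizers.

The quotients of $O$ have only inner automorphisms. So by (Q2) and (Q3), the case $|Q|<|R|$ gives five groups, of orders 192, 576, 1152, 2880 and 7200.

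If $Q\cong L\cong R$, then $G\subset\Delta\times\{\pm1\}$. Here $\Delta$ is $O$ or $I$ fixing a point or, for the outer automorphism of $I$, the rotation group of the 4-simplex. The subgroups that project onto $\Delta$ and fix no point have orders 24 and 48 for $O$, 120 for $I$, and 60 and 120 for the simplex.

So there are at most ten groups. The ten in Table 2 fix no point, and their stabilizers contain copies of $T$ and $D_3$, so they are among these. They are distinguished by their orders, except that of the two of order 120 only one preserves a line. So the two lists agree.

*The first seven rows* are read off from Lemma 2.3 and (2.1). Edges exchanged by a symmetry of the chamber are listed once.

*The groups $W^\tau$.* The singular set meets the chamber in its six edges and the fixed segment of $\tau$. The segment joins the midpoints of $v_0v_3$ and $v_1v_2$, whose stabilizers are $D_q$ and $D_2$.

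An edge joining two vertices of the chamber generates only $W^+$. The halves of $v_0v_3$ and $v_1v_2$ are admissible of type $(2,2,2,3)$, and give unknotted graphs by Lemma 2.3. It remains to consider the segment.

For $q=3$ it is admissible. Indeed, $\langle D_2,D_3\rangle$ projects onto $I$ and contains $\tau\notin W^+$, so it is all of $A_5\times Z_2$.

For $q=4$ it is not. Suppose $D_2$ and $D_4$ generate $O\cong S_4$ and share an involution $c$ that is noncentral in $D_4$. Then $c$ is even, since the centralizer of a transposition lies in the $D_4$ containing it. The other two involutions of $D_2$ must be odd, and the elements of order 4 are odd. So $\operatorname{sgn}\lambda=\operatorname{sgn}\rho$ on the generated group, whereas $PG=O\times O$.

*The group $[O^*,I^*]$.* Take $O\cap I=T$. The stabilizer of $x$ is isomorphic to $O\cap xIx^{-1}$, so nodes have groups $D_2$, $D_3$ or $T$. The candidates for $(A,C,B)$ are $(D_3,Z_3,T)$ and $(D_2,Z_2,D_3)$. Any such edge generates $G$, because no proper subgroup of $O$ or $I$ contains $D_3$ and has order divisible by 12. Moving a distance $t/2$ along an axis turns $xIx^{-1}$ through the angle $t$ relative to $O$.

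The $T$-nodes form the single orbit $O^*I^*$ of $1$, since $O$ is the normalizer of $T$ and the tetrahedral subgroups of $I$ are conjugate. Start from $1$ along the 3-fold axis $(1,1,1)$. In both $O$ and $I$, the half-turn axes perpendicular to it are $60^\circ$ apart. The axis $(\phi,-1,-\phi^{-1})$ of $I$ lies between the axes $(1,-1,0)$ and $(1,0,-1)$ of $O$, at angles $t_1,t_2$ with
$$\cos^2t_1=\phi^4/8,\qquad\cos^2t_2=5/8.$$

So the first $D_3$-nodes in the two directions occur at $t_1$ and $-t_2$. Their half-turns give $T$-nodes at $2t_1$ and $-2t_2$. Apart from $1$, there is no $T$-node between these, because only two tetrahedral subgroups of $I$ contain a given $Z_3$, and each gives one node per $120^\circ$. We obtain two graphs $X_1,X_2$ of degrees $(2,4)$.

At a $D_2$-node the group is not normal in $O$, since otherwise the stabilizer would contain $T$. So it is $\langle c,u\rangle$, where $c$ is odd and generates $C$, and $u$ is even. In the plane perpendicular to the axis of $c$, the 3-fold axes of $O$ and of $xIx^{-1}$ make angles $\pm\beta$ and $\pm\alpha$ with the axis of $u$, where
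$$\sqrt3\cos\beta=1,\qquad\sqrt3\cos\alpha=\phi^{-1}\text{ or }\phi.$$

Both values of $\alpha$ occur. The next node is a $D_3$-node at $t=|\alpha-\beta|\approx14.4^\circ$ or $33.8^\circ$, since the next $D_2$-node is at $90^\circ$. We obtain two graphs $Y_1,Y_2$ of degrees $(2,3)$.

*The graph $X_1$ is unknotted.* Suppress the vertices of degree two. Then $X_i$ has edges of length $t_i$. It is bipartite, and one class is $I^*$, the vertex set of the 600-cell. Two adjacent edges have their far ends at a distance $d_i$, where $\cos d_i=\cos^2t_i-\frac13\sin^2t_i$. This gives
$$d_1=36^\circ,\qquad d_2=60^\circ.\tag{3.1}$$

Now $36^\circ$ is the edge length of the 600-cell. So $X_1$ joins the centres of 120 cells to their vertices. The group $T$ acts simply transitively on the twelve two-step paths from $1$, and also on the twelve neighbours of $1$ in the 600-cell. Hence every edge of the 600-cell lies in exactly one of the 120 cells.

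The union of these cells therefore collapses to $X_1$ and contains the 1-skeleton. Its exterior is a regular neighbourhood of a subgraph of the dual 1-skeleton, and so is a handlebody. ∎

### 3.3 Edges with trivial stabilizer

**Proposition 3.3.** *The second case of Lemma 2.2 occurs exactly for $g=21$ and $481$. For $g=21$, the group is one of the two of order 120 in Table 2. For $g=481$, it is $[O^*,I^*]$. In each genus there is one abstract graph, with one action. It has infinitely many spatial MS graphs, all knotted.*

*Proof.* Here $G=\langle s,u\rangle$, with $s$ and $u$ rotations of orders 3 and 2. Each of $L,R$ is one of $Z_6,D_3,T,O,I$. These are the quotients of $Z_3*Z_2$ by the relations $su=us$ and $(su)^n=1$, for $n=2,3,4,5$.

If $L\cong R$, then $PG\cong L$, so $|G|\in\{6,12,24,48,60,120\}$.

Otherwise $|Q|=2$ for $(Z_6,D_3)$ and $(Z_6,O)$, $|Q|=3$ for $(Z_6,T)$, $|Q|=6$ for $(D_3,O)$, and $|Q|=1$ for the other pairs. By (Q2) and (Q3),
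$$|G|\in\{18,36,48,144,576,720,1440,2880\}.$$

Thus $g\in\{2,3,4,5,7,9,11,21,25,97,121,241,481\}$. Except for 21 and 481, Propositions 3.1 and 3.2 give a group of order at least $8(g-1)$, so the pair is not MS. Order 120 forces $PG\cong I$, and order 2880 forces $PG=O\times I$.

These groups have generators of the required kind. In $\Delta\times\{\pm1\}$, take generators $s,u_0$ of $\Delta\cong A_5$ and put $u=-u_0$. In $[O^*,I^*]$, pair generators of $O^*$ and $I^*$ with real parts $\frac12$ and $0$.

All rotations in these groups have prime order. Join generic points of the two axes by an arc that embeds in $S^3/G$ and otherwise avoids the singular set. Its orbit is an MS graph, because Propositions 3.1 and 3.2 give only the smaller order $4(g+1)$. Tying $n$ trefoils in the arc gives every cycle at least $n$ prime summands. So there are infinitely many spatial graphs.

If one of them were unknotted, its exterior would have an invariant spine of the same kind, by (T2). All point stabilizers would then be cyclic. But these groups have nodes.

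Finally, the pair $(s,u)$ is unique up to an automorphism of $G$. For $A_5\times Z_2$ this follows from the presentation of $A_5$. For $[O^*,I^*]$ the presentations give uniqueness in $O\times I$, and automorphisms of $O$ and $I$ lift to $O^*$ and $I^*$. Only the sign of $u$ remains, and the automorphism $\gamma\mapsto\operatorname{sgn}(\lambda(\gamma))\gamma$ changes it. ∎

### 3.4 Maximum orders

*Proof of Theorem 1.1.* By Lemma 2.1, $m_g=OE_g$. By Lemma 2.2, $m_g$ is the largest order listed for the genus $g$ in Propositions 3.1–3.3. Comparing the lists gives the table. The same propositions give the statement about unknotted graphs. ∎

## 4 Abstract and spatial MS graphs

### 4.1 Telling the graphs apart

**Lemma 4.1.** *The three long lifts are knotted.*

*Proof.* We use a version of Fox colouring. Let $V\subset S^2$ be the vertex set of the polyhedron, and put $\Lambda=h^{-1}(V)$. Build an $m$-sheeted cover of $S^2-V$ as follows. Over a face, the sheets are labelled by the vertices of that face. Across an edge, they are matched by reflection in the edge.

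Since $q$ is odd, the monodromy around $v\in V$ is the reflection of a face that fixes $v$. These reflections act transitively on the sheets. So the cover is connected, and so is its pullback to $S^3-\Lambda$.

Let $N$ be a thin invariant neighbourhood of $\Gamma$. Over $N-\Lambda$ the pullback has a section: near a vertex over $v$, choose the sheet $v$. These choices agree, because two consecutive altitudes join a vertex to its mirror image. Hence $\pi_1(N-\Lambda)\to\pi_1(S^3-\Lambda)$ is not onto.

Suppose the exterior were a handlebody, with invariant spine $\Gamma^*$. Then $S^3-\Gamma-\Gamma^*$ is equivariantly $\partial N\times\mathbb R$. In this product $\Lambda$ is vertical, since it is a union of rotation axes. Any loop in $S^3-\Lambda$ can be pushed off $\Gamma^*$ and then vertically into $N-\Lambda$. This is a contradiction. ∎

**Lemma 4.2.** *Let $f\in SO(4)$ have order 5 and act freely on each of two disjoint invariant knots. Their linking number is divisible by 5 if and only if $f$ has fixed points.*

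*Proof.* It is 5 times the linking number of their images in $S^3/f$. If $f$ has fixed points, this quotient is $S^3$. Otherwise it is a lens space. Both images then generate its first homology $Z_5$, on which the linking form is nondegenerate. ∎

**Lemma 4.3.** *$X_1\not\cong X_2$ and $Y_1\not\cong Y_2$.*

*Proof.* Suppress the vertices of degree two. In $X_i$, join two vertices of $I^*$ when they have a common neighbour. The group $G$ exchanges the two classes, so the resulting graph is an isomorphism invariant of $X_i$.

For $X_1$ we get the 1-skeleton of the 600-cell, in which every edge lies in five triangles. For $X_2$, by (3.1), the neighbours of $1$ form a $T$-orbit among the twenty points at distance $60^\circ$. These points form a dodecahedron, so the orbit has four points or consists of the twelve outside an inscribed cube. Each of those twelve is at distance $60^\circ$ from six of the twenty, two of which are in the cube. So every edge lies in at most four triangles.

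For $Y_i$, move the $D_3$-node to $1$. Put $\omega=e^{\mathbf i\pi/3}$ and $\mathbf e_\theta=\mathbf i\cos\theta+\mathbf j\sin\theta$. Then $B$ is generated by $s=[\omega,\omega]$ and $[\mathbf k,\mathbf k]$, and the edge is reversed by $u_i=[\mathbf e_\beta,\mathbf e_{\alpha_i}]$, where
$$\sqrt3\,\mathbf e_\beta=\mathbf i+\sqrt2\,\mathbf j,\qquad\sqrt3\,\mathbf e_{\alpha_1}=\phi^{-1}\mathbf i+\phi\,\mathbf j,\qquad\sqrt3\,\mathbf e_{\alpha_2}=\phi\,\mathbf i+\phi^{-1}\mathbf j.$$
Walks of length $n$ from $1$ end at the points $b_1u_i\cdots b_nu_i(1)$ with $b_j\in B$.

Write $\operatorname{tr}=2\operatorname{Re}$ and $\xi=\sqrt3\cos\theta$. The identity $\operatorname{tr}xy+\operatorname{tr}xy^{-1}=\operatorname{tr}x\operatorname{tr}y$ gives
$$\operatorname{tr}(\omega\mathbf e_\theta\,\omega\mathbf e_\theta\,\omega^{-1}\mathbf e_\theta)=\xi^3-2\xi.$$
This equals $-1$ for both $\xi=1$ and $\xi=\phi^{-1}$. So $(su_1su_1s^{-1}u_1)^3=1$, and $Y_1$ has a closed walk of length 9.

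The field automorphism $\sqrt5\mapsto-\sqrt5$ of $\mathbb Q(\sqrt2,\sqrt3,\sqrt5)$ fixes $B$ and sends $u_2$ to $-u_1$. It would turn a closed walk of length 9 in $Y_2$ into a walk of length 9 from $1$ to $-1$ in $Y_1$. This is impossible, because the edges of $Y_1$ are shorter than $15^\circ$. ∎

### 4.2 The classification

*Proof of Theorem 1.2.* First let $g\ne21,481$. Up to isometry, the MS pairs are the entries of Propositions 3.1 and 3.2 that have order $m_g$. Two of them have the same genus and degrees only in the following cases.

* **$g=9,121,361$.** The short and long lifts carry the same action on the same abstract graph. They are different spatial graphs, by Proposition 3.1 and Lemma 4.1.

* **$g=241$.** The four graphs are pairwise non-isomorphic, by their degrees and Lemma 4.3.

* **$g=29$.** There are two copies of $K_{2,30}$, one from Proposition 3.1(a) and one from Table 2. Only the first has a solvable group, so the actions differ. Only the first has coplanar tangents at its vertices of degree 30, so no diffeomorphism relates the two.

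* **$g=11$, degrees $(2,3)$.** There are three graphs. The first is the dodecahedron in a great 2-sphere. The second is the orbit of $v_1v_2$ in $W(3,3,3)$. After suppressing midpoints it is bipartite, unlike the dodecahedron.

  The third is the orbit of the fixed segment of $\tau$. The subgroup $W^+\cong A_5$ acts simply transitively on its edges, with vertex stabilizers $Z_2$ and $Z_3$. Such a generating pair of $A_5$ is unique up to automorphism, so this graph is again the dodecahedral graph. Both groups of order 120 act as its full automorphism group, so the abstract actions agree.

  An element of order 5 of $W(3,3,3)^+$ acts freely on $S^3$ and preserves two disjoint pentagons. They are linked, by Lemma 4.2. So the third graph is not spatially equivalent to the first.

Counting the entries now gives (1), (2) and the abstract part of (3). Distinct entries are never diffeomorphic. So any two MS actions on one spatial graph belong to the same entry, and are conjugate by a diffeomorphism preserving the graph.

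For $g=21,481$, Proposition 3.3 gives everything except the spatial part of (3). For $g=481$ there is only one conjugacy class of groups. For $g=21$ we must show that the two groups of order 120 cannot both act on the same spatial graph $\Gamma$.

Suppose they do. The graph has 40 vertices of degree three, permuted transitively. Its degrees are at most three, so the stabilizer of a vertex in $\operatorname{Aut}\Gamma$ has order $2^i3^j$. Hence the Sylow 5-subgroups have order 5. After conjugating one action by a diffeomorphism of $(S^3,\Gamma)$, the two actions therefore induce a common automorphism of order 5.

This automorphism preserves two disjoint cycles, lying over two pentagons of the dodecahedral graph $\Gamma/\{\pm1\}$, and acts freely on them. It is induced by a rotation in one group and by a free isometry in the other. This contradicts Lemma 4.2. ∎
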